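\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}{Claim}
\newenvironment{proofofclaim}{\noindent\textsc{Proof of Claim:}}{\unskip\nobreak\hfill$\Diamond$\medskip}
\renewcommand\leq{\leqslant}
\renewcommand\geq{\geqslant}

\title{Sharp Counterexamples on Induced Minors\\ and Region Intersection Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bonnet and Hickingbotham constructed, for all $g$ and $t$, a $K_6^{(1)}$-induced-minor-free graph of girth at least $g$ that is not a region intersection graph over any $K_t$-minor-free graph. We replace $K_6$ by $K_4$, which is best possible, and exclude a fixed tree at the same time. We also give subcubic examples of girth at least $g$ that exclude any prescribed non-string graph as an induced minor. In bounded degree, this determines exactly which 1-subdivisions can be excluded.
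\end{abstract}

\section{Introduction}

Much of the structure of minor-free graphs is now being sought in classes that exclude an induced minor.\footnote{See Section~\ref{sec:prelim} for definitions.} A large supply of such classes was introduced by Lee~\cite{Lee}. A graph $G$ is a \emph{region intersection graph} (\emph{RIG}) over a \emph{host} graph $\Gamma$ if there are non-empty connected subgraphs $R_v\subseteq\Gamma$, for $v\in V(G)$, such that distinct vertices $u,v$ are adjacent exactly when $R_u$ and $R_v$ share a vertex. Planar hosts give the string graphs. In general, minors excluded from the host yield induced minors excluded from $G$.

\begin{lemma}[\cite{Lee}]\label{lem:lee}
If a RIG over $\Gamma$ has $J^{(1)}$ as an induced minor, then $J$ is a minor of $\Gamma$.
\end{lemma}

Lokshtanov and McCarty independently asked for a converse (see~\cite{BH}): given $H$, is there a $t$ such that all $H$-induced-minor-free graphs are RIGs over $K_t$-minor-free hosts? Bonnet and Hickingbotham showed that there is not, even in large girth.

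\begin{theorem}[\cite{BH}]\label{thm:BH}
For all $g$ and $t$, some $K_6^{(1)}$-induced-minor-free graph of girth at least $g$ is not a RIG over any $K_t$-minor-free graph.
\end{theorem}

Their graphs contain subdivided apex grids. They therefore have unbounded degree and, as $t$ grows, contain $K_5^{(1)}$ and every planar graph as induced minors. This leaves room for a positive answer when $H$ is planar, or when the degree is bounded. We rule out both.

Let $T$ be the 1-subdivision of the tree whose root has three children, each of them the root of a complete binary tree with four leaves.

\begin{theorem}\label{thm:K4}
For all positive integers $g$ and $t$, there is a graph of girth at least $g$ that has neither $K_4^{(1)}$ nor $T$ as an induced minor and is not a RIG over any $K_t$-minor-free graph.
\end{theorem}

The clique $K_4$ is optimal. Indeed $K_3^{(1)}$ is the 6-cycle, so $K_3^{(1)}$-induced-minor-free graphs of girth at least~6 are forests, and every graph is a RIG over its own 1-subdivision. Hence \emph{Theorem~\ref{thm:BH} holds with $K_r^{(1)}$ in place of $K_6^{(1)}$ if and only if $r\geq4$.}

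Our second result has the least possible maximum degree.

\begin{theorem}\label{thm:cubic}
For all positive integers $g,h,t$, there is a subcubic graph $G$ of girth at least $g$, with $O(ght^4)$ vertices, such that every induced minor of $G$ on at most $h$ vertices is a string graph, and $G$ is not a RIG over any $K_t$-minor-free graph.
\end{theorem}

So in Theorem~\ref{thm:BH} one can take any non-string graph in place of $K_6^{(1)}$, for instance $K_5^{(1)}$ or $K_{3,3}^{(1)}$, and ask for subcubic examples. In contrast, Korhonen~\cite{Kor} proved that graphs of bounded degree excluding a planar induced minor have bounded treewidth. They are thus RIGs over hosts of bounded treewidth. Since $J^{(1)}$ is not a string graph when $J$ is non-planar~\cite{Sin}, we obtain a dichotomy.

\begin{corollary}
Fix a graph $J$ and integers $\Delta\geq3$ and $g\geq1$. The $J^{(1)}$-induced-minor-free graphs of maximum degree at most $\Delta$ and girth at least $g$ are all RIGs over some proper minor-closed class if and only if $J$ is planar.
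\end{corollary}

We do not classify all excluded graphs $H$. In particular, our results do not cover non-planar string graphs $H$ in bounded degree.

Like the construction in~\cite{BH}, that of Theorem~\ref{thm:K4} is a variation on the Pohoata--Davies grids~\cite{Dav,Poh}. Bonnet and Chang~\cite{BC} and Czy\.zewska, Masa\v{r}\'ik, Pilipczuk, and Rz\k{a}\.zewski~\cite{CMPR} used related grids to prove NP-hardness results. The latter show that these grids exclude $K_4^{(1)}$ and some trees, using columns as separators much as we do in Lemmas~\ref{lem:noK4} and~\ref{lem:noT}. Non-string graphs whose small induced minors are all string graphs go back to Kratochv\'il~\cite{Kra}. Chudnovsky, Eppstein, and Fischer~\cite{CEF} gave triangle-free examples and also characterized subcubic string graphs. Theorem~\ref{thm:cubic} extends this phenomenon to subcubic graphs of large girth and to all minor-free hosts.

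Unlike~\cite{BH}, we do not use the Graph Minor Structure Theorem. Theorem~\ref{thm:K4} relies on the Two Paths Theorem, and the proof of Theorem~\ref{thm:cubic} is elementary.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation, induced minors, and string graphs}

We write $[n]=\{1,\dots,n\}$, and $N[X]$ for the closed neighborhood of a vertex or vertex set $X$. Two vertex sets are \emph{anti-complete} if they are disjoint and no edge joins them. A graph is \emph{subcubic} if its maximum degree is at most~3. The \emph{1-subdivision} $J^{(1)}$ is obtained by subdividing each edge of $J$ once.

A \emph{model} of $H$ in $G$ is a family $(X_v: v\in V(H))$ of disjoint non-empty connected subsets of $V(G)$, the \emph{branch sets}, such that an edge joins $X_u$ to $X_v$ if and only if $uv\in E(H)$. If there is a model, then $H$ is an \emph{induced minor} of $G$.

A \emph{string graph} is an intersection graph of curves in the plane. One may equivalently use connected finite unions of segments. String graphs are closed under induced minors.

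\subsection{The Two Paths Theorem}

Let $F$ be a graph and let $\Omega\subseteq V(F)$ be cyclically ordered. A \emph{cross} in $(F,\Omega)$ is a pair of disjoint paths that meet $\Omega$ exactly in their four ends, and whose ends alternate along $\Omega$. We use the following form of a theorem of Jung, Seymour, Shiloach, Thomassen, and Robertson and Seymour; see~\cite{RS9} and~\cite[Section~2.1]{KTW}.

\begin{theorem}\label{thm:2paths}
If $(F,\Omega)$ has no cross, then there are a set of vertices containing $\Omega$, called \emph{nodes}, and subgraphs partitioning $E(F)$, called \emph{cells}, such that:
\begin{itemize}
\item each cell contains at most three nodes, and distinct cells share only nodes;
\item the incidence graph between nodes and cells has a crossing-free drawing in a closed disk, with $\Omega$ on the boundary in its given order.
\end{itemize}
\end{theorem}

\section{Proof of Theorem~\ref{thm:K4}}

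We may assume $g\geq3$. Take $n$ sufficiently large in terms of $t$, and $M$ sufficiently large in terms of $n$ and $t$.

\medskip
\textbf{Construction of $G$.}
Start with $n$ disjoint paths $P_1,\dots,P_n$, the \emph{tracks}, running from left to right. Along them we place a sequence of \emph{blocks}. A block has a \emph{type} $S\subseteq[n]$ and three new vertices $a,a',b$, its \emph{hubs}. The only edge between hubs is $aa'$. On each track the block has eight or nine \emph{attachments}, each adjacent to exactly one hub. From left to right on $P_j$, these hubs are
\[
\begin{array}{cccccccccl}
b&a&b&a&b&a'&b&a'&b&\qquad\text{if } j\in S,\\
b&a&b&a& &a'&b&a'&b&\qquad\text{if } j\notin S.
\end{array}
\]
Each track also has a \emph{port} between any two consecutive blocks, and one at each of its ends. Attachments and ports are the \emph{marked} vertices. Consecutive marked vertices are at distance $g$ along their track. A \emph{round} is a sequence of $2^n$ blocks, one of each type. The graph $G$ consists of $M$ consecutive rounds.

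Informally, a block forces the tracks of $S$ to be consecutive in a planar representation. The repeated alternation of hubs prevents this constraint from creating a $K_4^{(1)}$.

\begin{lemma}\label{lem:girth}
The girth of $G$ is at least $g$.
\end{lemma}
\begin{proof}
The edges incident with hubs form a forest. So every cycle contains the whole subpath between two consecutive marked vertices of a track.
\end{proof}

For a hub $x$, let $A_x$ consist of the hubs of all later blocks, together with the vertices of each track that lie after the last attachment of $x$ on that track. The two words above give the following.

\begin{observation}\label{obs}
Let $a,a',b$ be the hubs of a block.
\begin{enumerate}
\item[(i)] For $x\in\{a,a',b\}$, every edge leaving $A_x$ ends in $N[x]\cup\{b\}$.
\item[(ii)] The component of $G-N[b]$ containing $a$ and $a'$ contains no other hub.
\end{enumerate}
\end{observation}

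\begin{lemma}\label{lem:noK4}
The graph $K_4^{(1)}$ is not an induced minor of $G$.
\end{lemma}
\begin{proof}
Suppose that there is a model. Let $X_1,\dots,X_4$ be the branch sets of the vertices of $K_4$. We may assume that the branch set between $X_k$ and $X_l$ is a single vertex $s_{kl}=s_{lk}$: replace it by a shortest path in it from a neighbor of $X_k$ to a neighbor of $X_l$, and move all but the last vertex of this path to $X_k$. Let $U$ be the union of the branch sets.

A hub $x$ is \emph{used} if $x\in U$. We then put $I(x)=\{k\}$ if $x\in X_k$, and $I(x)=\{k,l\}$ if $x=s_{kl}$, and we say that $x$ \emph{covers} the elements of $I(x)$. Three facts will be used.
\begin{enumerate}
\item[(F1)] Each $k\in[4]$ is covered by a hub. Otherwise $X_k$ would be a subpath of a track with three neighbors on that track.
\item[(F2)] If two used hubs $x,y$ are adjacent, then one of $I(x),I(y)$ contains the other.
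\item[(F3)] For a used hub $x$, all used hubs $y\notin N[x]$ with $I(y)\not\subseteq I(x)$ lie in one component of $G[U]-N[x]$. Indeed, the sets $X_k$ and vertices $s_{kl}$ with $k,l\notin I(x)$ together form a connected set avoiding $N[x]$, and each such $y$ is in or adjacent to this set.
\end{enumerate}

\begin{claim}\label{clm:b}
If the hub $b$ of a block is used, then $I(y)\subseteq I(b)$ for every used hub $y$ of that block.
\end{claim}
\begin{proofofclaim}
Suppose not. By (F3) and Observation~\ref{obs}(ii), only the hubs $a,a'$ of this block can cover an element outside $I(b)$. By (F1) and (F2), one of them covers all of $[4]\setminus I(b)$. Reversing the tracks exchanges the roles of $a$ and $a'$, so we may assume that $b=s_{12}$ and $a=s_{34}$. If $a'$ is used, it lies in $X_3\cup X_4$, and we may assume $a'\notin X_4$. Then $X_4\cup\{s_{14},s_{24}\}$ contains no hub. So it is a subpath of a track, with ends $s_{14}$ and $s_{24}$, and it contains an attachment of $a$.

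Take a cycle $C$ that passes once through each of $X_1,s_{13},X_3,s_{23},X_2,s_{24},X_4,s_{14}$, in this order. It avoids $a$ and $b$, and contains $X_4$. Label the neighbors of $a$ on $C$ by $a$, and those of $b$ by $b$. The former lie in $X_3\cup X_4$ and the latter in $X_1\cup X_2$, so the label changes at most four times around $C$.

On each track, consider the segment from the first to the fourth attachment of the block. Its vertices have degree~2 in $G-\{a,b\}$, so $C$ either contains it or avoids it. The cycle contains the segment that meets $X_4$. One edge from each segment forms an edge cut of $G-\{a,b\}$, so $C$ contains a second segment. Each segment reads $baba$, so the label changes at least six times, a contradiction.
\end{proofofclaim}

In each block with a used hub, choose a \emph{leader}: it is $b$ if $b$ is used, and otherwise a used hub $x$ with $|I(x)|$ maximum. By Claim~\ref{clm:b} and (F2), the leader covers everything covered by the hubs of its block. By Observation~\ref{obs}(i), for every leader $x$,
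\begin{equation}\label{eq:sep}
\text{each component of $G[U]-N[x]$ is contained in $A_x$ or disjoint from $A_x$.}
\end{equation}
Together with (F3), this shows that if leaders $x,y,z$ appear in this order, then
\begin{equation}\label{eq:three}
I(x)\subseteq I(y)\quad\text{or}\quad I(z)\subseteq I(y).
\end{equation}
An inclusion-wise minimal set of leaders covering $[4]$ therefore has exactly two members. We may assume that these are $u=s_{12}$ and $v=s_{34}$, with $u$ before $v$. By~\eqref{eq:three}, a leader between them would cover $\{1,2\}$ or $\{3,4\}$ and so equal $u$ or $v$; hence there is none. Applying~\eqref{eq:three} to the other leaders, we see that used hubs in or before the block of $u$ cover subsets of $\{1,2\}$, and used hubs in later blocks cover subsets of $\{3,4\}$. In particular, none of $s_{13},s_{14},s_{23},s_{24}$ is a hub.

\begin{claim}
Both $X_1$ and $X_2$ contain a hub.
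\end{claim}
\begin{proofofclaim}
If $X_1$ does not, then it is a subpath of a track between $s_{13}$ and $s_{14}$, and it contains an attachment of $u$. One of these two vertices, say $s_{13}$, precedes that attachment, so $s_{13}\notin A_u$. But $\{s_{13},v\}\cup X_3$ is connected and avoids $N[u]$, and $v\in A_u$. This contradicts~\eqref{eq:sep}. The case of $X_2$ is the same.
\end{proofofclaim}

No block has hubs in both $X_1$ and $X_2$. Otherwise its leader would be $s_{12}$ and all three of its hubs would be used. The leader would then be $b$, and the edge $aa'$ would join $X_1$ to $X_2$.

So we may take hubs $h_1\in X_1$ and $h_2\in X_2$ with, say, $h_1$ in an earlier block than $h_2$. The block of $h_2$ is not later than that of $u$. The connected set $X_1\cup\{s_{13}\}\cup X_3\cup\{v\}$ thus contains a hub before this block, a hub after it, and no hub of it. It must traverse the block along a track, and so contains an attachment of $h_2$. But this set is anti-complete to $X_2$, a contradiction.
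\end{proof}

\begin{lemma}\label{lem:noT}
The tree $T$ is not an induced minor of $G$.
\end{lemma}
\begin{proof}
Deleting the closed neighborhood of the root of $T$ leaves three components, each containing two anti-complete copies of $K_{1,3}$. In a model of $T$, these components give pairwise anti-complete connected sets $Y_1,Y_2,Y_3$. Any two of them are joined by a path avoiding the closed neighborhood of the third. A model of $K_{1,3}$ contains a hub, so each $Y_i$ contains two non-adjacent hubs.

If $Y_i$ contains one of the hubs $a,a',b$ of a block, then $b\in N[Y_i]$ by Observation~\ref{obs}(ii). Of two non-adjacent hubs of a block, one is $b$. Hence no block has hubs in two of the sets. Choose hubs $h_i\in Y_i$, and assume that their blocks appear in the order $1,2,3$. By Observation~\ref{obs}(i), $N[Y_2]$ separates $h_1$ from $h_3$, a contradiction.
\end{proof}

The next lemma completes the proof of Theorem~\ref{thm:K4}.

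\begin{lemma}\label{lem:notrig}
If $G$ is a RIG over $\Gamma$, then $\Gamma$ has a $K_t$ minor.
\end{lemma}
\begin{proof}
Let $(R_v:v\in V(G))$ be the regions. The regions of the marked vertices are pairwise disjoint. For consecutive marked vertices $u,v$ of a track, take a minimal $R_u$--$R_v$ path within the regions of the vertices between them. The interiors of these paths avoid each other and the regions of all hubs and marked vertices. Contract each marked region to a vertex and each of these paths to an edge. Keep the regions of the hubs, and delete everything else.

Reusing names, we obtain a minor $\Gamma'$ of $\Gamma$ made of $n$ disjoint tracks $P_j$, whose vertices are the marked vertices, and one connected subgraph $R_x$ for each hub $x$. The vertices of $R_x$ on the tracks are exactly the attachments of $x$. The subgraphs $R_x$ are pairwise disjoint, except for $R_a$ and $R_{a'}$ within a block.

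A \emph{rung} is a path of $\Gamma'$ between two distinct tracks that has no internal vertex on any track. Each rung lies within one block and contains no port. Associate with each round the graph on $[n]$ in which $ij$ is an edge if the round contains a rung between $P_i$ and $P_j$. This graph is connected, because each $R_x$ is connected and meets all tracks. At least $M/2^{n^2}$ rounds have the same graph $\Lambda$. We call these rounds \emph{good}, and we cross the other rounds only along tracks.

Suppose first that some connected set $K\subseteq V(\Lambda)$ has $t$ neighbors outside $K$. In a good round, any two of the corresponding $t$ tracks can be joined by a path that avoids the other $t-2$, using rungs and the tracks of $K$. Using a different good round for each pair gives a $K_t$ minor.

We may therefore assume that there is no such set. Then $\Lambda$ has maximum degree less than $t$, so it has an arbitrarily long shortest path when $n$ is large. Fewer than $t$ vertices outside this path have neighbors on it, and each has at most three. Put
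\[
\alpha=t+1,\qquad \beta=\alpha+520,\qquad m=\beta+t.
\]
After renumbering the tracks, we may assume that $1,2,\dots,m$ is an induced path of $\Lambda$ whose vertices all have degree~2 in $\Lambda$.

In a good round, consider the block of type $S=\{\alpha+4k:k\in[129]\}$. Let $\ell_j$ and $r_j$ be its left and right ports on $P_j$. Let $F$ be the part of $\Gamma'$ belonging to this block, ports included, after deleting the tracks $P_j$ with $j\notin[\alpha,\beta]$. Let $\Omega=(\ell_\alpha,\dots,\ell_\beta,r_\beta,\dots,r_\alpha)$.

\begin{claim}\label{clm:cross}
There is a cross in $(F,\Omega)$.
\end{claim}
\begin{proofofclaim}
Let $a,a',b$ be the hubs of the block. On $P_j$, let $q_j$ be the last attachment of $a$ and let $q'_j$ be the first attachment of $a'$. If $j\in S$, let $p_j$ be the attachment of $b$ between them. If $j\notin S$, then $q_jq'_j$ is an edge.

Follow a path of $R_x$ from an attachment on $P_j$, where $\alpha<j<\beta$, until it first meets $P_\alpha\cup P_\beta$. Every rung along the way joins consecutive tracks, so this path stays in $F$. On $P_\alpha\cup P_\beta$, the hubs $a,a',b$ have $4,4,8$ attachments, respectively. For each $k\in[129]$, record where such paths from $q_{\alpha+4k-2}$, $q'_{\alpha+4k-2}$, and $p_{\alpha+4k}$ end. As $4\cdot4\cdot8<129$, two values of $k$ give the same record. So there are pairwise non-consecutive indices $j_1<j_2<j_3<j_4$, with $j_1,j_3\notin S$ and $j_2,j_4\in S$, and paths in $F$
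\[
X\subseteq R_a \text{ from } q_{j_1}\text{ to } q_{j_3},\qquad
X'\subseteq R_{a'} \text{ from } q'_{j_1}\text{ to } q'_{j_3},\qquad
Y\subseteq R_b \text{ from } p_{j_2}\text{ to } p_{j_4}.
\]

Suppose that there is no cross, and apply Theorem~\ref{thm:2paths}. Add to $F$ a node $\lambda$ adjacent to all the $\ell_j$ and a node $\rho$ adjacent to all the $r_j$, each new edge being a cell. The drawing of the incidence graph extends to a plane graph $F^*$, with $\lambda$ and $\rho$ outside the disk. We now use a parity argument of van Kampen type (compare~\cite{White}).

For a set $D$ of edges of the extended graph, let $D^*$ be the set of edges $cz$ of $F^*$ such that the node $z$ has odd degree in $D\cap E(c)$. The map $D\mapsto D^*$ is additive modulo~2. If $D$ is \emph{even}, meaning that all its degrees are even, then so is $D^*$. For even $D$ and nodes $y,y'$ not on $D$, let $\varepsilon_D(y,y')\in\mathbb Z_2$ count the crossings of $D^*$ with a generic arc from $y$ to $y'$. This does not depend on the arc, and is additive in $D$. Moreover,
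\begin{equation}\label{eq:parity}
\varepsilon_D(y,y')=0\quad\text{if some $y$--$y'$ path $P$ avoids the vertices of $D$.}
\end{equation}
Indeed, $P^*$ contains a $y$--$y'$ path and shares no node with $D^*$. It shares no cell with $D^*$ either, since each of the two would use two nodes of that cell.

For $i\in\{2,4\}$, we need a node close to $p_{j_i}$. If $p_{j_i}$ is a node, put $y_i=p_{j_i}$. Otherwise it lies in a unique cell $c$. A track with a non-node vertex in $c$ has two nodes in $c$, so $P_{j_i}$ is the only such track. Follow $Y$ from $p_{j_i}$. It reaches a node, since its other end lies on another track; let $y_i$ be the first one. In both cases, let $Y_i$ be the subpath of $Y$ from $p_{j_i}$ to $y_i$. Only its end $y_i$ can lie on a track other than $P_{j_i}$, and then $Y_i$ contains a rung, so this track is $P_{j_i\pm1}$. Thus $Y_i$ avoids $P_{j_1}$ and $P_{j_3}$.

Let $C$ be the cycle through $\lambda$ and $\rho$ formed by $P_{j_1}$ and $P_{j_3}$. Modulo~2 we have $C=Z_L+Z+Z_R$, for the following even sets:
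\begin{itemize}
\item $Z_L$ is the sum of $X$ and the $q_{j_1}$--$q_{j_3}$ subpath of $C$ through $\lambda$;
\item $Z$ is the sum of $X$, $X'$, and the edges $q_{j_1}q'_{j_1}$ and $q_{j_3}q'_{j_3}$;
\item $Z_R$ is the sum of $X'$ and the $q'_{j_1}$--$q'_{j_3}$ subpath of $C$ through $\rho$.
\end{itemize}
The path $Y$ joins $y_2$ to $y_4$ and avoids $Z$. The union of $Y_2$, $Y_4$, the parts of $P_{j_2}$ and $P_{j_4}$ to the right of $p_{j_2}$ and $p_{j_4}$, and $\rho$ joins $y_2$ to $y_4$ and avoids $Z_L$. Symmetrically, a path through $\lambda$ avoids $Z_R$. By~\eqref{eq:parity} and additivity, $\varepsilon_C(y_2,y_4)=0$.

For $i\in\{2,4\}$, the graph $Y_i\cup P_{j_i}$ joins $y_i$ to $\ell_{j_i}$ and avoids $C$. Hence $\varepsilon_C(\ell_{j_2},\ell_{j_4})=0$. But an arc from $\ell_{j_2}$ to $\ell_{j_4}$ running just outside the disk crosses $C^*$ exactly once, between $\lambda$ and $\ell_{j_3}$. This is a contradiction.
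\end{proofofclaim}

It remains to turn many crosses into a clique minor, by a standard routing argument. In a good round, choose a rung between $P_j$ and $P_{j+1}$ for each $j<m$. These rungs are internally disjoint, as otherwise there would be a rung between two non-consecutive tracks among $P_1,\dots,P_m$. After contractions along the tracks, they form a column of a grid whose rows, from top to bottom, are $P_1,\dots,P_m$. So each good round supplies, as we choose, either a column or a cross.

Take five good rounds supplying two columns, a cross, and two more columns. Consider the rectangle that they form between rows $\alpha-1$ and $\beta+1$. The four ends of the cross can be linked to the four corners by disjoint paths outside $F$, preserving their cyclic order. If there are two ends on each side of $F$, send the upper ones up and the lower ones down along the nearest columns. Otherwise, say at least three ends are on the left. Send the topmost up the second column and then right along row $\alpha-1$. Send the next two to the left corners through the first column. Send the last one down its nearest column and then right along row $\beta+1$. In all cases we get two disjoint paths that exchange rows $\alpha-1$ and $\beta+1$.

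Now grow $t$ disjoint paths from left to right along the rows. Columns let us move them to any rows while keeping their vertical order. There are $t$ rows above $\alpha$ and $t$ rows below $\beta$. So any two consecutive paths can be brought to rows $\alpha-1$ and $\beta+1$ and exchanged. Hence each pair of paths can in turn be brought to adjacent rows and joined by an edge of a column. This gives a $K_t$ minor, and the number of good rounds it uses depends only on $t$.
\end{proof}

\section{Proof of Theorem~\ref{thm:cubic}}

Again we assume $g\geq3$, and we call a path of length $g$ \emph{long}. We replace each crossing in a drawing of a graph by a gadget. Every host has two disjoint paths through this gadget, whereas $G$ has no two anti-complete ones.

The \emph{relay} $Q$ (Figure~\ref{fig:relay}) has four \emph{terminals} $u_1,u_2,v_1,v_2$ and six further named vertices $s,s',x_1,\dots,x_4$. It consists of the four \emph{short} edges $su_1,su_2,s'v_1,s'v_2$ and nine internally disjoint long paths, joining the pairs
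\[
u_1x_1,\quad u_2x_2,\quad sx_4,\qquad x_1x_2,\quad x_2x_3,\quad x_3x_4,\qquad x_1s',\quad x_3v_1,\quad x_4v_2.
\]
It is subcubic, and its terminals have degree~2. A \emph{traversal} is a path of $Q$ from $\{u_1,u_2\}$ to $\{v_1,v_2\}$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85,v/.style={draw,circle,inner sep=1pt,minimum size=6.5mm,font=\small}]
\node[v] (u1) at (0,3.6) {$u_1$}; \node[v] (u2) at (0,2.4) {$u_2$}; \node[v] (s) at (0,0) {$s$};
\node[v] (x1) at (2.2,3.6) {$x_1$}; \node[v] (x2) at (2.2,2.4) {$x_2$};
\node[v] (x3) at (2.2,1.2) {$x_3$}; \node[v] (x4) at (2.2,0) {$x_4$};
\node[v] (t) at (4.4,3.6) {$s'$}; \node[v] (v1) at (4.4,1.2) {$v_1$}; \node[v] (v2) at (4.4,0) {$v_2$};
\draw[thick] (s)--(u2) (s) to[bend left=40] (u1) (t)--(v1) (t) to[bend left=40] (v2);
\draw[dashed] (u1)--(x1)--(t) (u2)--(x2) (s)--(x4)--(v2) (x3)--(v1) (x1)--(x2)--(x3)--(x4);
\begin{scope}[xshift=8cm]
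\draw[gray] (0,-0.5) rectangle (6,4.1);
\draw[very thick] (0,3.6) node[left]{$u_1$}--(1.5,3.6);
\draw[very thick] (0,2.4) node[left]{$u_2$}--(1.5,2.4);
\draw[very thick] (4.5,1.2)--(6,1.2) node[right]{$v_1$};
\draw[very thick] (4.5,0)--(6,0) node[right]{$v_2$};
\draw[very thick,red] (0.75,3.8)--(0.75,0); \node[left] at (0.75,1) {$s$};
\draw[very thick,red] (5.25,3.6)--(5.25,-0.2); \node[right] at (5.25,2.6) {$s'$};
\draw[dashed] (1.5,3.6)--(5.25,3.6) (1.5,2.4)--(3,2.4) (3,1.2)--(4.5,1.2) (0.75,0)--(4.5,0) (3,0)--(3,3.6);
\foreach \y in {0,1.2,2.4,3.6}{\fill (3,\y) circle (2.5pt);}
\end{scope}
\end{tikzpicture}
\caption{The relay and a string representation of it. Dashed lines are long paths.}
\label{fig:relay}
\end{figure}

\begin{lemma}\label{lem:relay}
The relay has the following properties.
\begin{enumerate}
\item[(i)] No two traversals are anti-complete.
\item[(ii)] It has a string representation in a rectangle in which $u_1,u_2$ reach the left side and $v_1,v_2$ reach the right side, with $u_1$ above $u_2$ and $v_1$ above $v_2$.
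\item[(iii)] In any representation of $Q$ as a RIG, the union of the regions contains disjoint connected subgraphs $U_1,U_2$ with $U_k\supseteq R_{u_k}\cup R_{v_k}$ for $k\in\{1,2\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Two anti-complete traversals would together contain all four terminals, so both would avoid $s$ and $s'$. But every traversal avoiding $s$ and $s'$ contains $x_2$. This proves (i). Figure~\ref{fig:relay} proves (ii).

For (iii), write $R(w_1\dots w_k)$ for the union of the regions of all vertices on the long paths $w_1w_2,\dots,w_{k-1}w_k$. Let $\pi$ be a minimal path in $R(sx_4)$ from $R_{x_4}$ to $R_{u_1}\cup R_{u_2}$. It meets exactly one of the disjoint regions $R_{u_1},R_{u_2}$, say $R_{u_i}$. Likewise, let $\pi'$ be a minimal path in $R(x_1s')$ from $R_{x_1}$ to $R_{v_1}\cup R_{v_2}$, meeting only $R_{v_j}$ among these two. Use any applicable row of the following table.
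\[
\begin{array}{l|l|l}
 & U_1 & U_2\\ \hline
i=2 & R(u_1x_1x_2x_3v_1) & R_{u_2}\cup\pi\cup R(x_4v_2)\\
j=1 & R(u_1x_1)\cup\pi'\cup R_{v_1} & R(u_2x_2x_3x_4v_2)\\
i=1,\ j=2 & R_{u_1}\cup\pi\cup R(x_4x_3v_1) & R(u_2x_2x_1)\cup\pi'\cup R_{v_2}
\end{array}
\]
In each row, $U_1$ and $U_2$ are connected and are built from the regions of two disjoint vertex sets of $Q$. The only possible edges between these two sets are $su_{3-i}$ and $s'v_{3-j}$. As $\pi$ avoids $R_{u_{3-i}}$ and $\pi'$ avoids $R_{v_{3-j}}$, the subgraphs $U_1$ and $U_2$ are disjoint.
\end{proof}

\textbf{Construction of $G$.}
A \emph{chain} is a sequence of $2h+1$ relays in which, for $k\in\{1,2\}$, a long path joins the terminal $v_k$ of each relay to the terminal $u_k$ of the next.

Let $J$ be a subcubic graph with $O(t^2)$ vertices and a $K_t$ minor. Draw $J$ with straight edges in general position, so that there are $O(t^4)$ crossings. At each crossing, subdivide the two edges by vertices $y_1$ and $y_2$. Then subdivide every edge $g$ more times, and call the result $J'$.

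To obtain $G$, replace each pair $y_1,y_2$ by a chain. For $k\in\{1,2\}$, join one former neighbor of $y_k$ to $u_k$ in the first relay, and the other to $v_k$ in the last relay.

The graph $G$ is subcubic and has $O(ght^4)$ vertices. The short edges form a forest, so its girth is at least $g$. Theorem~\ref{thm:cubic} now follows from two lemmas.

\begin{lemma}
Every induced minor $H$ of $G$ with at most $h$ vertices is a string graph.
\end{lemma}
\begin{proof}
Fix a model of $H$. A branch set \emph{stops} in a relay if it meets the relay but contains no traversal of it. Deleting three relays of a chain splits the remaining vertices into three parts: the two stretches between these relays, and everything else. Each part is adjacent to only two of the three relays, and passing from one part to another requires a traversal. A branch set stopping in all three relays would meet at most one part, so it could not meet all three relays. Thus each branch set stops in at most two relays of each chain.

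Every chain therefore has a relay in which no branch set stops. By Lemma~\ref{lem:relay}(i), the branch sets that meet this relay are pairwise adjacent, and each of them contains a terminal. Replace the relay by a clique on its four terminals. The branch sets remain non-empty and connected, and their adjacencies do not change. Doing this once in every chain gives a graph $G'$ that has $H$ as an induced minor.

We show that $G'$ is a string graph. Represent each modified chain in a row of rectangles. For the relays before the clique, use Lemma~\ref{lem:relay}(ii). Represent the clique by four segments from the sides of its rectangle to the center, with $u_1$ above $u_2$ and $v_2$ above $v_1$. For the remaining relays, use Lemma~\ref{lem:relay}(ii) upside down. The long paths between consecutive rectangles can then be drawn without crossings, and the four outer terminals appear in the cyclic order $u_1,u_2,v_1,v_2$. So the chain fits into a small disk around its crossing. Outside these disks the drawing of $J'$ has no crossings, and it yields strings for the remaining vertices. Hence $G'$, and therefore $H$, is a string graph.
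\end{proof}

\begin{lemma}
If $G$ is a RIG over $\Gamma$, then $\Gamma$ has a $K_t$ minor.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:relay}(iii) to each relay of a chain, and join the resulting subgraphs through the regions of the connecting long paths. This gives two disjoint connected subgraphs $U_1,U_2$ within the regions of the chain. Here $U_k$ contains the regions of the first $u_k$ and the last $v_k$.

Use $U_k$ as the region of $y_k$. Each former neighbor of $y_k$ is adjacent to a single vertex of the chain, whose region lies in $U_k$. So its region meets $U_k$ and avoids $U_{3-k}$. No other vertex outside the chain has a region meeting $U_1\cup U_2$. Doing this for all chains represents $J'$ as a RIG over $\Gamma$. Since $J^{(1)}$ is an induced minor of $J'$, Lemma~\ref{lem:lee} shows that $J$, and hence $K_t$, is a minor of $\Gamma$.
\end{proof}

\end{document}
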